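\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\title{Volume and stretch of covering knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An epimorphism of knot groups that kills the longitude has degree zero, so Gromov's volume inequality says nothing about it. We prove a sharp substitute. If such an epimorphism $\pi\tilde k\to\pi k$ between hyperbolic knot groups stretches a random geodesic by the factor $\lambda$, then $2\vol(k)\le\sqrt{\lambda}\,\vol(\tilde k)$. The inequality extends to arbitrary $\tilde k$, and equality is then attained for every hyperbolic $k$. Consequently, an epimorphism of hyperbolic knot groups that multiplies no translation length by more than $4$ cannot increase volume.
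\end{abstract}

\section{Introduction}

A proper map of nonzero degree between knot exteriors cannot increase simplicial volume \cite{Gr}. Silver and Whitten \cite{SW1} used this fact to show that every knot $k$ is covered by hyperbolic knots $\tilde k$ of arbitrarily large volume. They later asked whether a covering knot always has at least the volume of the knot that it covers \cite[Section 4]{SW2}. The question belongs with those of J.~Simon on knot group epimorphisms \cite[Problem 1.12]{Ki}. Simon's finiteness conjecture was proved by Agol and Liu \cite{AL}. His genus question was recently answered by S\'anchez-Peralta \cite{SP}, following work of Friedl and L\"uck \cite{FL}.

For volume, the difficulty lies with epimorphisms $\pi\tilde k\to\pi k$ that kill the longitude. These are plentiful; even symmetric unions provide examples (see \cite{BKN}). The maps that induce them have degree zero and can be pushed into a $2$-dimensional spine. The volume of $k$ can be bounded by the length of a presentation of $\pi\tilde k$ \cite{Co,AL}, and a relative presentation length is comparable to volume \cite{DP}, but these methods do not yield a sharp comparison.

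We prove a sharp inequality that holds for every such epimorphism onto a hyperbolic knot group (Theorem \ref{main}). It involves the square root of the average factor $\lambda$ by which the epimorphism stretches geodesics. For hyperbolic knots it answers the volume question affirmatively when $\lambda\le4$, and it shows that volume is at least halved when $\lambda\le1$. We do not settle the question when $\lambda>4$.

The proof extends the $L^2$ approach to genus of \cite{FL,SP} from cohomology classes to measurable cocycles, and it depends on the main algebraic theorem of \cite{SP}. Volume enters through Gaboriau's proportionality principle \cite{Ga}, much as measure equivalence is used for integral foliated simplicial volume in \cite{LP}. Lemma \ref{gamma} is a measurable analogue of the comparison between the Thurston and harmonic norms in \cite{BD}.

\section{Statement of results}

The exterior of a knot $k\subset S^3$ is $E(k)$, its group is $\pi k$, and $m,l$ denote a meridian and longitude. Let $H={\rm PSL}_2(\mathbb C)$, and let $o\in\HH^3$ be the point fixed by ${\rm PSU}(2)$. For $h\in H$ put $|h|=d(o,ho)$, and let $\ell(h)$ be the translation length of $h$, which is zero if $h$ is parabolic. The fundamental group of an oriented hyperbolic $3$-manifold of finite volume is regarded as a lattice $\Lambda\subset H$. All lattices below are torsion-free, and $\vol(\Lambda)$ is the volume of $\Lambda\backslash\HH^3$.

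Give $H/\Lambda$ its invariant probability measure $dx$. Let $s\colon H/\Lambda\to H$ be a Borel section that minimizes $|\cdot|$ on each coset, and set
$$a(h,x)=s(hx)^{-1}\,h\,s(x)\in\Lambda .$$
Then $a(h'h,x)=a(h',hx)\,a(h,x)$. The element $a(h,x)$ is obtained by closing up a geodesic segment of length $|h|$, and
\begin{equation}\label{close}
\big|\,|a(h,x)|-|h|\,\big|\le |s(x)|+|s(hx)|.
\end{equation}
The points at depth at least $t$ in the cusps have measure $O(e^{-2t})$. At depth $t$ we have $|s(x)|=t+O(1)$, and for $|h|\le 1$ the word length of $a(h,x)$ is $O(e^t)$. Hence $|s|$ is integrable, and by the cocycle identity the word length of $a(h,\cdot)$ has integral $O(1+|h|)$. (Compare \cite{Sh}.)

\begin{defn}
The \emph{stretch} of a homomorphism $\rho\colon\Lambda\to H$ is
$$\lambda(\rho)=\limsup_{|h|\to\infty}\ \frac1{|h|}\int_{H/\Lambda}\big|\rho(a(h,x))\big|\,dx .$$
\end{defn}

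This is a form of Thurston's length of a random geodesic (see \cite{CF}). By the remarks above it is finite for every $\rho$, whether or not $\rho$ preserves peripheral structure. By \eqref{close} it is $1$ when $\rho$ is conjugation by an isometry.

\begin{thm}\label{main}
Let $\tilde k$ be any knot and let $k$ be a hyperbolic knot. Let $\phi\colon\pi\tilde k\to\pi k$ be an epimorphism that kills the longitude. Let $M_1,\dots,M_n$ be the hyperbolic pieces in the torus decomposition of $E(\tilde k)$, and let $\lambda_i$ be the stretch of the restriction of $\phi$ to $\pi_1M_i$. Then
$$2\vol(k)\ \le\ \sum_{i=1}^n\sqrt{\lambda_i}\,\vol(M_i).$$
If $\phi$ is a composite of $r$ knot group epimorphisms, each of which kills the longitude, then $2$ can be replaced by $2^r$.
\end{thm}

The theorem is sharp for every $k$ and $r$. Let $-k$ be the reversed mirror image of $k$. Folding $E(k\,\sharp-k)$ onto $E(k)$ kills the longitude. There are two hyperbolic pieces, each with volume $\vol(k)$ and stretch $1$, so equality holds. Iterating the construction gives equality for all $r$.

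\begin{cor}\label{cor}
Let $\tilde k$ and $k$ be hyperbolic knots. Let $\phi\colon\pi\tilde k\to\pi k$ be an epimorphism such that $\ell(\phi(g))\le L\,\ell(g)$ for all $g\in\pi\tilde k$.
\begin{itemize}
\item[\rm(i)] If $\phi$ kills the longitude, then $\vol(k)\le\frac12\sqrt L\,\vol(\tilde k)$.
\item[\rm(ii)] If $L\le4$, then $\vol(k)\le\vol(\tilde k)$, whether or not $\phi$ kills the longitude.
\end{itemize}
\end{cor}

\section{Proof of Theorem \ref{main}}

Here is the plan. Write $Q=\pi k\subset H$. To each real-valued measurable cocycle $u$ of $H$ we attach a number $\beta(Q,u)$, which plays the role of its Thurston norm. Pulling $u$ back by $\phi$ at least doubles $\beta$. Inducing the pulled-back cocycle from $\pi_1M_i$ to $H$ returns us to the class of cocycles with which we began, and it rescales $\beta$ by a ratio of volumes. Our cocycles grow like the square root of distance, so the round trip multiplies their growth rate by at most $\sqrt{\lambda_i}$. The theorem follows from the best constant comparing $\beta$ with growth rate. We need to know only that this constant is positive and finite.

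We use the following known results. The \emph{rank} $\rk B$ of a matrix $B$ over a von Neumann algebra with a trace is the trace of its range projection. A square matrix over $\ZZ\Gamma$ is \emph{nonsingular} if it has full rank over the group von Neumann algebra of $\Gamma$.

\begin{itemize}
\item[(A)] Let $G$ be a knot group. The von Neumann rank of a matrix over $\ZZ G$ is its rank over a division ring $\D_G\supset\ZZ G$. It is at least the rank of the image of the matrix under any homomorphism from $\mathbb QG$ to a division ring \cite[Theorem 1.5 and Section 2.2]{SP}.

\item[(B)] Let $Q$ act on a standard probability space $\Omega$, preserving the measure, and let $\kappa$ be a measurable coloring of $\Omega$ by finitely many colors. Then there are finite $Q$-sets $\Omega_j$, with uniform measure and colorings $\kappa_j$, such that the law of $(\kappa_j(q\omega))_{q\in Q}$ converges weakly to that of $(\kappa(q\omega))_{q\in Q}$. This is Kechris's property MD. It holds for extensions of $\ZZ$ by finitely generated free groups \cite{BT}. It passes to finite-index overgroups by inducing actions, and $E(k)$ is virtually fibered \cite{Ag,Wi}.

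\item[(C)] Matrices over the integral group ring of a residually finite group, such as a knot group, have Fuglede--Kadison determinant at least $1$. Suppose that $B$ and $B_j$ are matrices of one size over finite von Neumann algebras with normalized traces. If the $B_j$ are uniformly bounded, have determinant at least $1$, and satisfy $\Tr(B_jB_j^*)^p\to\Tr(BB^*)^p$ for all $p$, then $\rk B_j\to\rk B$. This is L\"uck's approximation argument \cite[Chapter 13]{Lu}: the determinant bound limits the spectral mass of $(0,\epsilon]$ to $O(1/|\log\epsilon|)$, uniformly in $j$.

\item[(D)] Arbitrary modules over a semifinite von Neumann algebra $(\N,\Tr)$ have a dimension in $[0,\infty]$. It is additive in short exact sequences and continuous under directed unions, and $\dim\N^pe=\Tr e$ for a projection $e$ \cite[Appendix B]{Pe}.
\end{itemize}

Let a countable group $\Gamma$ act on a standard $\sigma$-finite measure space $(Z,\nu)$. All actions are assumed to preserve measure, but they need not be free. Let $\N=L^\infty(Z)\rtimes\Gamma$, with trace $\Tr\sum f_gg=\int f_1\,d\nu$, and put
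$$P(\Gamma,Z)=\bigcup_{\nu(U)<\infty}\N1_U,\qquad \beta(\Gamma,Z)=\dim H_1(\Gamma;P(\Gamma,Z)).$$
Here $P=P(\Gamma,Z)$ is a left $\N$-module and a right $\ZZ\Gamma$-module. Matrices act on row vectors from the right. If $Z$ is a point, then $\beta$ is the first $L^2$-Betti number of $\Gamma$. Multiplying $\nu$ by a constant multiplies $\beta$ by the same constant.

\begin{lem}\label{formula}
Let $C$ be a complex of finitely generated free $\ZZ\Gamma$-modules, with boundary matrices $\partial_i$. Then
\begin{equation}\label{rank}
\dim H_1(P\otimes_{\Gamma}C)=\sup_U\,\inf_V\left[\rk\begin{pmatrix}1_UI\\ 1_V\partial_2\end{pmatrix}-\rk(1_V\partial_2)-\rk(1_U\partial_1)\right],
\end{equation}
where $U$ and $V$ run over any exhaustion of $Z$ by sets of finite measure.
\end{lem}

\begin{proof}
First let $U$ and $V$ range over all sets of finite measure. Let $q$ be the rank of $C_1$, and let $X_U$ be the image of $(\N1_U)^q$ in the cokernel of $\partial_2$. The module $(\N1_U)^q$ has finite dimension, and the image of $\partial_2$ is the directed union of the row modules of the matrices $1_V\partial_2$. By (D), $\dim X_U$ is the infimum over $V$ of the first two terms in the bracket. The map $\partial_1$ sends $X_U$ onto the row module of $1_U\partial_1$, with kernel $X_U\cap H_1$. The union of these kernels is $H_1$. This proves \eqref{rank}.

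The bracket is the dimension of the cycles supported on $U$ modulo the boundaries of chains supported on $V$. It therefore increases with $U$ and decreases with $V$. It changes by $O(\epsilon)$ when $U$ or $V$ is changed by a set of measure $\epsilon$. Hence any exhaustion suffices.
\end{proof}

Ranks are unchanged by trace-preserving inclusions of von Neumann algebras. Thus, when $\Gamma$ has a finite classifying space, \eqref{rank} has two consequences. First, $\beta(\Gamma,Y\times Z)=\beta(\Gamma,Z)$ for every probability $\Gamma$-space $Y$. Second, if the action extends to a larger group $G$, then $\beta(\Gamma,Z)=\dim H_1(\Gamma;P(G,Z))$.

The next lemma is Gaboriau's principle \cite{Ga} in the form that we need.

\begin{lem}\label{coupling}
Let $\Gamma$ and $\Lambda$ be groups with finite classifying spaces. Suppose that $\Gamma\times\Lambda$ acts on $W$, and that each factor acts freely with a measurable fundamental domain. Then $\beta(\Gamma,W/\Lambda)=\beta(\Lambda,W/\Gamma)$.
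\end{lem}

\begin{proof}
By symmetry it suffices to prove that $\beta(\Gamma\times\Lambda,W)=\beta(\Gamma,W/\Lambda)$. Let $\N$ and $P$ be those of the action of $\Gamma\times\Lambda$, and let $F$ be a fundamental domain for $\Lambda$. For $\gamma\in\Gamma$ put $\bar\gamma=\sum_{g\in\Lambda}1_F\gamma g1_F$. These unitaries, together with $L^\infty(F)$, generate a copy of $L^\infty(W/\Lambda)\rtimes\Gamma$ in $1_F\N1_F$, with the same trace. Let $\Gamma$ act on $P1_F$ through the $\bar\gamma$. The proof of Lemma \ref{formula} shows that
$$\dim H_1(\Gamma;P1_F)=\beta(\Gamma,W/\Lambda).$$

Let $P'\subset P$ be the union of those $\N1_U$ for which $U$ meets the $\Lambda$-orbits in boundedly many points. It is invariant under $\Gamma\times\Lambda$, and it contains the induced $\Lambda$-module $P_0=\bigoplus_{g\in\Lambda}P1_Fg$. Up to a set of arbitrarily small measure, each $U$ lies in finitely many translates of $F$. Hence $\dim P/P_0=0$. It follows that $H_j(\Lambda;P')$ has dimension zero for $j>0$. It also follows that the map $P1_F=H_0(\Lambda;P_0)\to H_0(\Lambda;P')$ has kernel and cokernel of dimension zero.

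The formula $\sigma(x)=\sum_{g\in\Lambda}xg1_F$ defines a map $P'\to P1_F$, because $\sum_g1_Ug1_F$ is a partial isometry when $U$ meets each orbit at most once. This map is the identity on $P1_F$, and it satisfies $\sigma(xg)=\sigma(x)$ and $\sigma(x\gamma)=\sigma(x)\bar\gamma$. So it induces a $\Gamma$-equivariant map $H_0(\Lambda;P')\to P1_F$ with kernel and cokernel of dimension zero. The Hochschild--Serre spectral sequence now gives $\dim H_1(\Gamma\times\Lambda;P)=\dim H_1(\Gamma;P1_F)$.
\end{proof}

Let $\Gamma$ be either countable or $H$. A \emph{cocycle} of $\Gamma$ consists of an action on a standard probability space $\Omega$ and a Borel function $u\colon\Gamma\times\Omega\to\RR$ such that
$$u(gh,\omega)=u(g,h\omega)+u(h,\omega),\qquad u(g):=u(g,\cdot)\in L^2(\Omega).$$
It determines the action $g(\omega,t)=(g\omega,\,t+u(g,\omega))$ on $Z_u=\Omega\times\RR$. We write $\beta(\Gamma,u)$ for $\beta(\Gamma,Z_u)$. Adding a coboundary $v(g\omega)-v(\omega)$, with $v\in L^2(\Omega)$, gives an isomorphic action.

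A cocycle $w$ of a lattice $\Lambda$ induces a cocycle $\hat w$ of $H$ on $H/\Lambda\times\Omega$, by
$$h(x,\omega)=(hx,\,a(h,x)\omega),\qquad \hat w(h,(x,\omega))=w(a(h,x),\omega).$$

\begin{lem}\label{induce}
$\vol(\Lambda)\,\beta(Q,\hat w)=\vol(Q)\,\beta(\Lambda,w)$.
\end{lem}

\begin{proof}
Normalize Haar measure so that covolume equals hyperbolic volume. Let $Q\times\Lambda$ act on $W=H\times Z_w$ by $(q,g)(h,z)=(qhg^{-1},gz)$. Then $W/\Lambda$ is $Z_{\hat w}$, with its measure multiplied by $\vol(\Lambda)$. Also $W/Q=Q\backslash H\times Z_w$, where the first factor has measure $\vol(Q)$. Apply Lemma \ref{coupling}.
\end{proof}

For a $p\times p$ matrix $A$ over $\ZZ\Gamma$, let $c_\Gamma(A)$ be the dimension of the cokernel of $A$ on $P(\Gamma,Z_u)^p$. If $A$ is nonsingular, then its range projection is $1$. Hence $A$ acts injectively on $\N^p$, and
\begin{equation}\label{full}
\rk(1_VA)=p\,\nu(V).
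\end{equation}

\begin{lem}\label{upper}
If $A$ is nonsingular and its entries are supported in $S\subset\Gamma$, then $c_\Gamma(A)\le p\sum_{g\in S}\|u(g)\|_2$.
\end{lem}

\begin{proof}
Use \eqref{rank} with $\partial_2=A$, $\partial_1=0$ and $U=V=\Omega\times[-j,j)$. The first rank is at most $p\,\nu(U\cup\bigcup_{g\in S}g^{-1}U)$, and the second is $p\,\nu(U)$. Finally, $\nu(g^{-1}U\setminus U)\le\|u(g)\|_1\le\|u(g)\|_2$.
\end{proof}

From here through Proposition \ref{double}, $u$ is a cocycle of $H$ and $Z=Z_u$. A group equipped with a homomorphism to $Q$ acts on $Z$ through $Q$.

\begin{lem}\label{null}
Let $G$ be a knot group with a homomorphism $\rho\colon G\to Q$. If a subgroup $T\subset G$ has nontrivial center, then $H_j(T;P(G,Z))$ has dimension zero for all $j$.
\end{lem}

\begin{proof}
Let $g\ne1$ be central in $T$. Since $g$ has infinite order, $g-1$ is nonsingular. We claim that $c_G(g-1)=0$.

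If $\rho(g)=1$, the claim follows from Lemma \ref{upper}. Otherwise $\rho(g)$ generates an unbounded subgroup of $H$. By the Howe--Moore theorem \cite{HM}, its fixed vectors in $L^2(\Omega)$ are fixed by $H$. The projection of $u(h)$ to the $H$-fixed vectors is additive in $h$, so it vanishes because $H$ is perfect. By the mean ergodic theorem, we can make $\|u(\rho(g))\|_2$ arbitrarily small by adding a coboundary. Lemma \ref{upper} again gives the claim.

Thus $g-1$ is an injective $T$-equivariant endomorphism of $P(G,Z)$ whose cokernel has dimension zero. The map that it induces on $H_j(T;P(G,Z))$ also has cokernel of dimension zero. But that map is zero, since $g$ is central.
\end{proof}

The exterior of a knot with group $G$ has the homotopy type of a $2$-complex $X$ with one vertex, $p+1$ edges and $p$ faces, in which one edge is a meridian $m$. Let $J_G$ be the $p\times p$ boundary matrix of $(X,m)$ over $\ZZ G$. Its augmentation is invertible over $\ZZ$. By (A), its image under any homomorphism from $G$ to a knot group is nonsingular. Lemma \ref{null}, applied to $\langle m\rangle$, and the exact sequence of the pair give
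\begin{equation}\label{fox}
\beta(G,Z)=c_G(J_G).
\end{equation}

\begin{lem}\label{special}
Let $\psi\colon G\to G'$ be a homomorphism of knot groups, where $G'$ has a homomorphism to $Q$. Then $c_G(J_G)\ge c_{G'}(\psi J_G)$.
\end{lem}

\begin{proof}
Exhaust $Z$ by the sets $\Omega\times[-j,j)$, with $j$ a positive integer. By \eqref{rank} and \eqref{full}, it is enough to show that $\psi$ does not increase the rank of $\binom{1_UI}{1_VJ_G}$ when $U$ and $V$ are such sets. Multiply this matrix on the right by $1_{U'}$, where $U'$ is a third such set, and call the result $B$. As $U'$ grows, the ranks of $B$ and $\psi B$ converge to the ranks in question. So it suffices to prove that $\rk B\ge\rk\psi B$.

Let $\Omega'=\Omega\times\RR/\ZZ$, a probability $Q$-space. Identify $Z$ with $\Omega'\times\ZZ$, so that the action is given by an integer-valued cocycle $u'$. With $e_{ij}$ denoting matrix units, the formulas
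$$f\mapsto\sum_i e_{ii}\otimes f(\cdot,i),\qquad g\mapsto\sum_{i,j}e_{ij}\otimes g\,1_{\{u'(g)=i-j\}}$$
embed $L^\infty(Z)\rtimes G$ in the infinite matrices over $L^\infty(\Omega')\rtimes G$, preserving the trace. The same formulas apply to $G'$. We may therefore regard $B$ as a finite matrix whose entries are finite sums $\sum f_gg$, where each $f_g$ is an integer-valued simple function on $\Omega'$.

Choose a finite coloring of $\Omega'$ that determines all the $f_g$, and let $\Omega_j$ be the colored finite $Q$-sets given by (B). Reading the $f_g$ from the colors, we obtain matrices $B_j$ over $\ZZ^{\Omega_j}\rtimes G$. This ring embeds in the $|\Omega_j|\times|\Omega_j|$ matrices over $\ZZ G$: functions become diagonal matrices, and $g$ becomes $g$ times its permutation matrix. The embedding preserves normalized traces and commutes with $\psi$. By (A), applied to $\mathbb QG\to\D_{G'}$, we have $\rk B_j\ge\rk\psi B_j$.

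The matrices $B_j$ and $\psi B_j$ are uniformly bounded. Each trace $\Tr(BB^*)^p$ is the integral of a function of the colors of finitely many translates of a point, and the same is true for $\psi B$. By (B) and (C), $\rk B_j\to\rk B$ and $\rk\psi B_j\to\rk\psi B$.
\end{proof}

\begin{prop}\label{double}
Let $\psi\colon G\to G'$ be an epimorphism between groups of nontrivial knots that kills the longitude, where $G'$ has a homomorphism to $Q$. Then $\beta(G,Z)\ge2\beta(G',Z)$.
\end{prop}

\begin{proof}
Let $E$ and $E'$ be the exteriors, and let $M$ be the closed manifold obtained by filling $E$ along the longitude. Since $E'$ is aspherical, $\psi$ is induced by a map $f\colon M\to E'$, which we regard as an inclusion by means of its mapping cylinder. Write $P=P(G',Z)$ and $\D=\D_{G'}$.

The element $\psi(m)$ generates $H_1(E';\ZZ)$, so it is nontrivial. By Lemma \ref{null}, $\dim H_1(E;P)=c_{G'}(\psi J_G)$. Since $H_1(M;P)$ is a quotient of $H_1(E;P)$, equation \eqref{fox} and Lemma \ref{special} give
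$$\beta(G,Z)\ge\dim H_1(M;P).$$
Now consider the maps
\begin{equation}\label{dual}
H^2(E';P)\xrightarrow{\ f^*\ }H^2(M;P)\cong H_1(M;P)\xrightarrow{\ f_*\ }H_1(E';P).
\end{equation}
Their composite is cap product with $f_*[M]\in H_3(E';\ZZ)=0$. The map $f_*$ is onto because $\psi$ is.

We claim that $f^*$ is injective. The homology of $(E',M)$ with $\ZZ G'$ coefficients vanishes below degree $2$. Hence $K=H_2(E',M;\ZZ G')$ is finitely generated, and
$$H^2(E',M;P)={\rm Hom}_{G'}(K,P),\qquad H_2(E',M;\D)=\D\otimes_{G'}K,$$
where left and right modules are interchanged by inversion as usual. The matrices $J_{G'}$ and $\psi J_G$ are invertible over $\D$, and both meridians are nontrivial in $G'$. So $E$ and $E'$ are $\D$-acyclic, and $H_1(M;\D)=0$. It follows that $\D\otimes_{G'}K=0$. Thus a finite generating set of $K$ satisfies a nonsingular square system of relations. Such a system has only the zero solution in $P$. Therefore $H^2(E',M;P)=0$, which proves the claim.

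By \eqref{dual}, $\dim H_1(M;P)\ge\dim H^2(E';P)+\dim H_1(E';P)$. The second term is $\beta(G',Z)$. So is the first, since $H^2(E';P)\cong H_1(E',\partial E';P)$ and the homology of the boundary torus has dimension zero by Lemma \ref{null}.
\end{proof}

Call a cocycle $u$ of $H$ \emph{diffusive} if $\|u(h)\|_2^2\le C(1+|h|)$ for some $C$ and all $h$. Define its \emph{growth rate} $[u]\ge0$ by
$$[u]^2=\limsup_{|h|\to\infty}\frac{\|u(h)\|_2^2}{|h|}.$$
For each $\epsilon>0$ there is then a constant $C_\epsilon$ such that
\begin{equation}\label{growth}
\|u(h)\|_2^2\le([u]^2+\epsilon)\,|h|+C_\epsilon\qquad(h\in H).
\end{equation}

\begin{lem}\label{gamma}
There is a finite constant $\tau\ge0$ such that $\beta(Q,u)\le\tau\,[u]$ for all diffusive cocycles $u$ of $H$. The least such $\tau$ is positive.
\end{lem}

\begin{proof}
Let $J_Q$ have size $p$. Choose a finite symmetric generating set $S$ of $Q$ that contains its support, and let $R=\max_{g\in S}|g|$. We use the standard harmonic representative of a Hilbert space cocycle.

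The function $b(g)=u(g^{-1})$ satisfies $b(gh)=b(g)+g\,b(h)$ in the $Q$-module $L^2(\Omega)$. Such functions form a Hilbert space under
$$\langle b,b'\rangle_S=\frac1{|S|}\sum_{g\in S}\langle b(g),b'(g)\rangle .$$
Let $b_0$ be the component of $b$ orthogonal to the coboundaries. Orthogonality means that $\sum_{g\in S}b_0(g)=0$. Since $b_0$ is a limit of cocycles cohomologous to $b$, equation \eqref{fox} and Lemma \ref{upper} give
$$\beta(Q,u)\le p\,|S|\,\|b_0\|_S.$$

Let $X_j$ be the product of $j$ independent uniform elements of $S$. Then $b_0(X_j)$ and $b_0(X_j^{-1})$ have mean zero. For $g,h\in Q$,
\begin{align*}
\langle b(gh),b_0(gh)\rangle={}&\langle b(g),b_0(g)\rangle+\langle b(h),b_0(h)\rangle\\
&+\langle b(g),g\,b_0(h)\rangle-\langle b(h),b_0(g^{-1})\rangle .
\end{align*}
When $g=X_j$ and $h$ is an independent uniform element of $S$, the last two terms have mean zero. By induction, $\langle b(X_j),b_0(X_j)\rangle$ has mean $j\|b_0\|_S^2$. By the same computation, so does $\|b_0(X_j)\|_2^2$. The Cauchy--Schwarz inequality and \eqref{growth} yield
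$$j\|b_0\|_S^2\le\mathbb E\,\|b(X_j)\|_2^2\le([u]^2+\epsilon)Rj+C_\epsilon .$$
Hence $\|b_0\|_S\le\sqrt R\,[u]$, and $\tau=p|S|\sqrt R$ will do.

For the second statement we need one diffusive cocycle with $\beta>0$. Let $\Lambda$ be the group of a closed hyperbolic $3$-manifold that fibers over the circle. Let $w\colon\Lambda\to\ZZ$ be a fibered epimorphism, whose kernel $\Sigma$ is a closed hyperbolic surface group. Regard $w$ as a cocycle over a point, so that $Z_w=[0,1)\times\Lambda/\Sigma$. Lemma \ref{coupling}, applied to the action of $\Lambda\times\Sigma$ on $\Lambda$, shows that $\beta(\Lambda,w)$ is the first $L^2$-Betti number of $\Sigma$. This is $-\chi(\Sigma)>0$. By Lemma \ref{induce}, $\beta(Q,\hat w)>0$.

To see that $\hat w$ is diffusive, represent $w$ by a harmonic $1$-form, and let $\theta$ be a primitive of its lift to $\HH^3$. Then $\hat w(h,g\Lambda)$ differs by a uniformly bounded amount from $\theta(g^{-1}o)-\theta(g^{-1}h^{-1}o)$. The function
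$$\Phi(y)=\int_{H/\Lambda}\big(\theta(g^{-1}y)-\theta(g^{-1}o)\big)^2\,d(g\Lambda)$$
depends only on $t=d(o,y)$ and vanishes at $o$. Its Laplacian is constant, equal to twice the mean of $|d\theta|^2$. So $\Phi$ is a multiple of $t\coth t-1$, and it grows linearly.
\end{proof}

We can now prove Theorem \ref{main}. Let $\tau$ be the least constant of Lemma \ref{gamma}, and let $u$ be any diffusive cocycle of $H$. Let $G=\pi\tilde k$ act on $Z=Z_u$ through $\phi$. Applying Proposition \ref{double} to each of the $r$ factors of $\phi$, we get
$$2^r\beta(Q,u)\le\beta(G,Z).$$

The decomposing tori and the Seifert pieces of $E(\tilde k)$ have fundamental groups that inject in $G$ and have nontrivial center. By Lemma \ref{null} and the Mayer--Vietoris sequence,
$$\beta(G,Z)=\sum_i\beta(\pi_1M_i,w_i),$$
where $w_i(g,\omega)=u(\phi(g),\omega)$. Let $a_i$ be the cocycle $a$ of the lattice $\pi_1M_i$. By \eqref{growth},
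$$\|\hat w_i(h)\|_2^2=\int\big\|u(\phi(a_i(h,x)))\big\|_2^2\,dx\le([u]^2+\epsilon)\int\big|\phi(a_i(h,x))\big|\,dx+C_\epsilon .$$
Thus $\hat w_i$ is diffusive and $[\hat w_i]\le\sqrt{\lambda_i}\,[u]$. Lemmas \ref{induce} and \ref{gamma} now give
$$2^r\beta(Q,u)\le\sum_i\frac{\vol(M_i)}{\vol(k)}\,\beta(Q,\hat w_i)\le\tau\,[u]\sum_i\sqrt{\lambda_i}\,\frac{\vol(M_i)}{\vol(k)} .$$
This holds for every diffusive $u$. By the minimality of $\tau$,
$$2^r\tau\le\tau\sum_i\sqrt{\lambda_i}\,\frac{\vol(M_i)}{\vol(k)} .$$
Since $0<\tau<\infty$, Theorem \ref{main} follows.\qed

\medskip
Lemma \ref{gamma} also shows the limit of the method. A cocycle that grows more slowly than $\sqrt{|h|}$ has $\beta=0$. So the dependence on stretch cannot be removed by using cocycles of slower growth.

\begin{proof}[Proof of Corollary \ref{cor}]
We first show that $\lambda(\phi)\le L$. Represent elements of $H$ by matrices, up to sign. The group $Q$ is irreducible, so there are $g_1,\dots,g_4\in\pi\tilde k$ whose images form a basis of the $2\times2$ matrices. The operator norm therefore satisfies $\|h\|\le C\max_i|\tr(h\,\phi(g_i))|$ for some $C$. Also $|h|=2\log\|h\|$ and $|\tr h|\le2e^{\ell(h)/2}$. Hence there are constants $C'$ and $C''$ such that, for all $g\in\pi\tilde k$,
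$$|\phi(g)|\le\max_i\ell(\phi(gg_i))+C'\le L\max_i|gg_i|+C'\le L|g|+C''.$$
By \eqref{close} and the integrability of $|s|$, we have $\lambda(\phi)\le L$. Theorem \ref{main} gives (i). It also gives (ii) when $\phi$ kills the longitude.

Suppose that $\phi(l)\ne1$. The hypothesis sends each peripheral element to a parabolic element or to the identity, so $\phi\langle m,l\rangle$ is conjugate into the peripheral subgroup of $\pi k$. The element $\phi(m)$ generates $H_1(E(k))$, while $\phi(l)$ is nontrivial and nullhomologous. So the two generate a subgroup of finite index in that peripheral subgroup. Consequently $\phi$ is induced by a proper map $E(\tilde k)\to E(k)$ of nonzero degree, and (ii) follows from Gromov's inequality \cite{Gr}.
\end{proof}

\end{document}
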